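\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem*{thmc}{Theorem C}
\newtheorem*{thmd}{Theorem D}
\newtheorem*{thme}{Theorem E}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\opnorm}[1]{\lVert#1\rVert_{\mathrm{op}}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}
\title[Walks and optimal bounds]{Walks on graphs and finite quotients --
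optimal bounds and the role of property $\tau$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Label the vertices of a finite graph by elements of a group $\Gamma$, and
multiply the labels along a random walk. Rivin proved that if the graph is
undirected, $\Gamma$ has property $\tau$, and the ratios of the labels
generate $\Gamma$, then the product equidistributes in all finite quotients
of $\Gamma$ at one exponential rate. We remove the hypothesis on the ratios
and find the best possible bound for the rate. For an arbitrary strongly
connected directed graph we show that uniform convergence in operator norm
is characterized by property $\tau$ for the group generated by the closed
walks.

Finally, we show that the converse of Rivin's pointwise theorem is false.
There is a finitely generated group without property $\tau$ in which the
product equidistributes in \emph{every} finite quotient, with a uniform
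constant and at a uniform rate, which can be as fast as we please.
\end{abstract}
\maketitle

\section*{Introduction}

Let $G$ be a finite strongly connected directed graph with vertices
$1,\dots,n$. Loops and multiple edges are allowed, and $G$ is
\emph{undirected} if its adjacency matrix $A$ is symmetric. Each vertex $i$
carries a label $t_i$ in a group $\Gamma$. A walk $w$ of length $|w|=N$
through $i_0,\dots,i_N$ determines the element
\[
\gamma(w)=t_{i_0}t_{i_1}\cdots t_{i_{N-1}}.
\]
(Including the last label would only translate the distributions below.)
Let $W_{N,i,j}$ be the set of walks of length $N$ from $i$ to $j$. When it
is not empty, let $F_{N,i,j}$ be the distribution of $\gamma(w)$ for $w$
uniform in $W_{N,i,j}$. Let $\Psi$ be a family of homomorphisms of $\Gamma$
with finite image, for instance all of them, and let $F^\psi_{N,i,j}$ be the
image of $F_{N,i,j}$ under $\psi\in\Psi$. A \emph{$\Psi$-representation} is
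a finite-dimensional unitary representation of one of the groups
$\psi(\Gamma)$.

Rivin \cite[Theorem B]{rivin} proved that $F^\psi_{N,i,j}$ tends to the
uniform distribution at an exponential rate independent of $\psi$, under the
following hypotheses: $G$ is undirected and not bipartite; $\Gamma$ has
property $\tau$; no nontrivial one-dimensional representation is constant on
the labels; and the ratios $t_i^{-1}t_j$ generate $\Gamma$. We determine
which of these hypotheses are needed, and what the rate is.

Let $\theta$ and $(x_i)$ be the Perron--Frobenius eigenvalue and right
eigenvector of $A$. The matrix $P(i,j)=A(i,j)x_j/(\theta x_i)$ is stochastic.
Let $\pi$ be its stationary distribution, let $\lambda$ be its norm on the
functions of mean zero in $L^2(\pi)$, and let $\mu$ be the distribution of
$t_i$ when $i$ has distribution $\pi$. If $G$ is undirected and not
bipartite, then $\lambda<1$ is the modulus of the second eigenvalue of
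$A/\theta$. Write $\omega(B)=\sup_{\norm v=1}|\ip{Bv}{v}|$ for the numerical
radius of an operator, and put
\[
\omega_\Psi=\sup_\rho\,\omega(\rho(\mu)),\qquad
\Phi(\lambda,\omega)=
\frac{(1-\lambda)\omega+\sqrt{(1-\lambda)^2\omega^2+4\lambda}}{2},
\]
where $\rho$ runs over the nontrivial irreducible $\Psi$-representations.
For a function $f$ on a finite group, $\opnorm f$ is the norm of convolution
by $f$ on $\ell^2$. It is at least $\max|f|$. Our first result
is:\footnote{The letters A and B are left to the theorems of \cite{rivin}.}

\begin{thmc}
Suppose that $\lambda<1$ and that the labels generate $\Gamma$. Let $u^\psi$
be the uniform distribution on $\psi(\Gamma)$.
\begin{enumerate}
\item[(a)] If $\Gamma$ has property $\tau$ with respect to $\Psi$, and no
nontrivial one-dimensional $\Psi$-representation is constant on the labels,
then $\omega_\Psi<1$, and hence $\Phi(\lambda,\omega_\Psi)<1$.
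\item[(b)] For all $\psi\in\Psi$ and all $N\ge1$ with
$\lambda^N<\sqrt{\pi_i\pi_j}$,
\[
\opnorm{F^\psi_{N,i,j}-u^\psi}\le
\frac{2\,\Phi(\lambda,\omega_\Psi)^{N-1}}{\sqrt{\pi_i\pi_j}-\lambda^N}.
\]
\item[(c)] The rate is optimal. Given any generators $t_1,\dots,t_n$ with
$t_i^2=1$, $n\ge2$, and any rational $\lambda\in[0,1)$, there is an
undirected graph with this $\lambda$ and uniform $\pi$ such that, for every
nontrivial $\psi$,
\[
\lim_{N\to\infty}\ \max_{i,j,g}
\bigl|F^\psi_{N,i,j}(g)-u^\psi(g)\bigr|^{1/N}
=\Phi(\lambda,\omega_{\{\psi\}}).
\]
\end{enumerate}
\end{thmc}

The hypotheses in (a) involve no ratios, and the condition on
one-dimensional representations is necessary for convergence. The quantity
$1-\Phi(\lambda,\omega)$ lies between $\frac12(1-\lambda)(1-\omega)$ and
$(1-\lambda)(1-\omega)$. Apart from finitely many one-dimensional
representations, $1-\omega_\Psi$ is within a factor $4$ of the spectral gap
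that defines property $\tau$ (Section \ref{tau}).

The closest later estimates are the bias amplification theorems for expander
walks, in the scalar form used by Ta-Shma \cite{tashma} and the operator form
of Jeronimo, Mittal, Roy and Wigderson \cite[Theorems 3.1 and 3.8]{jmrw}.
Like the estimate in \cite{rivin}, they need $\norm{\rho(\mu)}<1$. This can
fail in the simplest cases. If there are two labels, then
$\norm{\rho(\mu)}=1$ for some nontrivial irreducible representation of every
noncyclic finite quotient, whereas Theorem C applies to every generating pair
of $\SL(m,\Z)$, $m\ge3$. Since $\rho(\mu)$ is Hermitian in (c), the rate
$\Phi$ is also the best possible one in terms of $\norm{\rho(\mu)}$. The
function $\Phi$ is the zig-zag function of Reingold, Vadhan and Wigderson
\cite{rvw}, evaluated at $(\omega,\sqrt\lambda)$, and we adapt their argument
with angles. The chain in (c) is the one that is extremal in the Hoeffding
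inequality of Le\'on and Perron \cite{lp}.

For directed graphs $\lambda$ may equal $1$, and the group generated by the
labels is the wrong group to look at. For example, let the vertices be the
pairs $(x,y)$ from a generating set containing $1$, with edges
$(x,y)\to(y,z)$ and labels $x^{-1}y$. Then every closed walk has product $1$.
So let $\Lambda$ be the group generated by the $\gamma(w)$, for $w$ a closed
walk at the vertex $1$. Call a one-dimensional representation $\chi$ of
$L^\psi=\psi(\Lambda)$ \emph{periodic} if there is a constant $c$ with
$\chi(\psi(\gamma(w)))=c^{|w|}$ for all these walks. Let $L_0^\psi$ be the
intersection of the kernels of the periodic representations. We will see that
$F^\psi_{N,i,j}$ is supported on a single two-sided translate of $L_0^\psi$.
Let $u^\psi_{N,i,j}$ be the uniform distribution on this translate.

\begin{thmd}
For every strongly connected $G$, every labelling and every $\Psi$, the
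following are equivalent.
\begin{enumerate}
\item $\Lambda$ has property $\tau$ with respect to the restrictions of the
$\psi\in\Psi$.
\item The indices $[L^\psi:L_0^\psi]$ are bounded, and there are $C$ and
$r<1$ such that $\opnorm{F^\psi_{N,i,j}-u^\psi_{N,i,j}}\le Cr^N$ for all
$\psi\in\Psi$, whenever $W_{N,i,j}\neq\emptyset$.
\end{enumerate}
\end{thmd}

Groups generated by closed orbits are a standard tool for skew products.
Uniform gaps for twisted transfer operators are known for congruence covers
of certain hyperbolic manifolds \cite{bgs,sarkar}, and there is a criterion
for positive representations in \cite{cds}. Theorem D concerns the simpler
operators attached to a finite graph, but assumes nothing about the group or
the labels.

Rivin's theorem, and the estimate used in his applications, are pointwise.
It is therefore natural to ask whether property $\tau$ is necessary already
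for the pointwise conclusion. For symmetric independent steps it is, because
the operators are self-adjoint. In general it is not:

\begin{thme}
For every $r\in(0,1)$ there is a finitely generated residually finite group
$\Gamma$ \emph{without} property $\tau$, and a labelling of a complete graph
with loops whose ratios $t_i^{-1}t_j$ generate $\Gamma$, such that
\[
\Bigl|F^\psi_{N,i,j}(g)-\frac1{|\psi(\Gamma)|}\Bigr|\le 2r^{N-2}
\]
for every homomorphism $\psi$ with finite image, all $g\in\psi(\Gamma)$, all
$i,j$ and all $N\ge2$.
\end{thme}

The proof also gives directed Cayley graphs of alternating groups, of bounded
degree, which are not expanders although all their nontrivial normalized
eigenvalues have modulus at most $r$. For general directed graphs it is known
that an eigenvalue gap does not imply expansion: the de Bruijn graphs are
examples, and Mehta and Schulman \cite{ms} study the question quantitatively.
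In Theorem E we must control all the representations of all the finite
quotients of one group. For this we use results of Bartholdi--Kassabov
\cite{bk}, Kassabov--Nikolov \cite{kn} and Liebeck--Shalev \cite{ls}.

The paper is organized as follows. Section \ref{fourier} reduces the problem
to linear algebra. Sections \ref{tau} and \ref{linalg} contain the two
estimates from which Theorems C and D are deduced in Section \ref{speed}.
Section \ref{example} proves Theorem E, and Section \ref{irred} gives an
application to characteristic polynomials.

\section{Reduction to linear algebra}\label{fourier}

For a finitely supported function $f$ and a unitary representation $\rho$,
write $\rho(f)=\sum_g f(g)\rho(g)$. On a finite group $L$, we have
$\opnorm f=\max_\rho\norm{\rho(f)}$, the maximum being over irreducible
$\rho$. If $f$ is a probability distribution, Fourier inversion gives
\begin{equation}\label{inversion}
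\Bigl|f(g)-\frac1{|L|}\Bigr|\le
\sum_{\rho\ne1}\frac{(\dim\rho)^2}{|L|}\,\norm{\rho(f)}.
\end{equation}
We will use Berger's power inequality $\omega(B^N)\le\omega(B)^N$ (see
\cite{pearcy}). Since $\norm{B}\le2\omega(B)$, it implies
\begin{equation}\label{berger}
\norm{B^N}\le2\,\omega(B)^N.
\end{equation}

Let $\rho$ act on $\cH$. As in \cite{rivin}, define an operator on
$L^2(\pi;\cH)$ by
\[
(M_\rho f)(i)=\rho(t_i)\sum_jP(i,j)f(j).
\]
The weights that $A$ and $P$ give to a sequence of vertices differ by a
factor that depends only on its length and its ends. So the $(i,j)$ block of
$M_\rho^N$ is $P^N(i,j)\,\rho(F_{N,i,j})$. The $(i,j)$ block of an operator
$B$ on $L^2(\pi;\cH)$ has norm at most $\sqrt{\pi_j/\pi_i}\,\norm B$, and
hence
\begin{equation}\label{block}
P^N(i,j)\,\norm{\rho(F_{N,i,j})}\le\sqrt{\pi_j/\pi_i}\;\norm{M_\rho^N}.
\end{equation}
For the same reason,
\begin{equation}\label{mixing}
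P^N(i,j)\ge\pi_j-\sqrt{\pi_j/\pi_i}\;\lambda^N .
\end{equation}

\section{Some consequences of property $\tau$}\label{tau}

Let $\nu$ be a probability measure whose support is finite and generates
$\Gamma$. Let $\delta(\nu)$ be the largest $\delta\in[0,2]$ such that
\[
\re\ip{\rho(\nu)v}{v}\le(1-\delta)\norm v^2
\]
for all $v$ and all nontrivial irreducible $\Psi$-representations $\rho$.
The inequality then holds in every $\Psi$-representation without invariant
vectors. \emph{Property $\tau$ with respect to $\Psi$} means that
$\delta(\nu)>0$. This condition does not depend on $\nu$. Plain property
$\tau$ refers to the family of all homomorphisms with finite image.

The next lemma replaces the hypothesis on the ratios. The use of
$\rho\otimes\bar\rho$ is a familiar device; see for example \cite{bv}.

\begin{lemma}\label{tensor}
If $\rho$ is an irreducible $\Psi$-representation of dimension $d\ge2$ and
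$v$ is a unit vector, then
\[
\sum_g\nu(g)\,|\ip{\rho(g)v}{v}|^2\le1-\delta(\nu)(1-1/d)
\le1-\delta(\nu)/2 .
\]
In particular, $\omega(\rho(\nu))\le\sqrt{1-\delta(\nu)/2}$.
\end{lemma}

\begin{proof}
By Schur's lemma, conjugation on the matrices of trace zero is a
$\Psi$-representation without invariant vectors. The matrix $X=vv^*-I/d$ has
trace zero. For the Hilbert--Schmidt inner product,
$\ip XX=1-1/d$ and
$\ip{\rho(g)X\rho(g)^*}{X}=|\ip{\rho(g)v}{v}|^2-1/d$. Apply the definition of
$\delta(\nu)$ to $X$. The last assertion follows by Cauchy--Schwarz.
\end{proof}

\begin{lemma}\label{characters}
If $\delta(\nu)>0$, the orders of the one-dimensional
$\Psi$-representations are bounded in terms of $\delta(\nu)$ and
$|\supp\nu|$. In particular there are finitely many of them.
\end{lemma}

\begin{proof}
Choose an integer $q$ with $1-\cos(2\pi/q)<\delta(\nu)$, $q\ge2$, and cut the
circle into $q$ equal arcs. If $\chi$ has order greater than
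$q^{|\supp\nu|}$, then two distinct powers of $\chi$ take values in the same
arc at each point of $\supp\nu$. Their quotient $\chi'$ is nontrivial, and
$\re\chi'(\nu)\ge\cos(2\pi/q)$, a contradiction.
\end{proof}

\section{The sharp linear algebra estimate}\label{linalg}

\begin{theorem}\label{twist}
Let $U$ be a unitary operator and $\Pi$ an orthogonal projection. Let $T$
satisfy $T\Pi=\Pi T=\Pi$ and $\norm{T-\Pi}\le\lambda<1$. If
$\omega(\Pi U\Pi)\le\omega\le1$, then
\[
\norm{(UT)^N}\le2\,\Phi(\lambda,\omega)^{N-1}\qquad(N\ge1).
\]
\end{theorem}

\begin{proof}
If $\lambda=0$, then $(UT)^N=U\Pi(\Pi U\Pi)^{N-1}$, and \eqref{berger}
applies. Suppose that $\lambda>0$, and put
\[
D=\Pi+\sqrt\lambda\,(I-\Pi),\qquad C=\Pi+(T-\Pi)/\lambda .
\]
These are contractions, and $T=DCD$. Thus $(UT)^N=UDC\,(DUDC)^{N-1}D$. By
\eqref{berger}, it is enough to show that
$\omega(DUDC)\le\Phi(\lambda,\omega)$. The hypotheses are unchanged if $U$ is
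multiplied by a scalar of modulus one, so we need only bound the real part of
$\ip{DUDCf}{f}$ for a unit vector $f$.

Write $f=x+y$ with $x=\Pi f$. By continuity we may assume that $x\ne0$. Then
\[
\ip{DUDCf}{f}=\ip{U(x+y')}{x+y''},
\]
where $y'$ and $y''$ are orthogonal to $x$ and have norm at most
$b=\sqrt\lambda\norm y$. Put $a=\norm x$, and define
$\alpha,\varphi\in[0,\pi/2]$ by $\tan\alpha=b/a$ and $\cos\varphi=\omega$.
Measure angles with the real part of the inner product. The angle between
$Ux$ and $x$ is at least $\varphi$, while $x+y'$ and $x+y''$ make angles at
most $\alpha$ with $x$. So the angle between $U(x+y')$ and $x+y''$ is at
least $\varphi-2\alpha$.

If $2\alpha\le\varphi$, the real part in question is therefore at most
\[
(a^2+b^2)\cos(\varphi-2\alpha)
=\omega\norm x^2+2\sqrt{\lambda(1-\omega^2)}\,\norm x\norm y
-\lambda\omega\norm y^2 .
\]
This quadratic form in $(\norm x,\norm y)$ has trace $(1-\lambda)\omega$ and
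determinant $-\lambda$. Its larger eigenvalue is $\Phi(\lambda,\omega)$.

If $2\alpha>\varphi$, use the bound $a^2+b^2=1-(1-\lambda)\norm y^2$. This is
a decreasing function of $\alpha$. So it is at most its value at
$\alpha=\varphi/2$, which we have just bounded by $\Phi(\lambda,\omega)$.
\end{proof}

\section{Speed of convergence}\label{speed}

\subsection{Proof of Theorem C}
(a) By Lemma \ref{tensor}, the representations of dimension at least $2$
contribute at most $\sqrt{1-\delta(\mu)/2}$ to $\omega_\Psi$. By Lemma
\ref{characters} there are finitely many other nontrivial ones. Each has
$|\chi(\mu)|<1$, because it is not constant on the labels. Finally
$\Phi=\Phi(\lambda,\omega)$ is increasing in $\omega$ and satisfies
\begin{equation}\label{quadratic}
\Phi^2=(1-\lambda)\omega\,\Phi+\lambda ,
\end{equation}
so $\Phi<1$ when $\lambda,\omega<1$.

(b) We have $M_\rho=UT$, where $U$ multiplies $f(i)$ by $\rho(t_i)$ and
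$T=P\otimes I$. If $\Pi$ is the projection on the constant functions, then
$\Pi U\Pi$ acts on them as $\rho(\mu)$. Combine Theorem \ref{twist} with
\eqref{block} and \eqref{mixing}, and take the maximum over the nontrivial
irreducible representations of $\psi(\Gamma)$.

(c) Let $J$ be the matrix of ones, and take $A=aJ+cI$ with integers $a\ge1$,
$c\ge0$ such that $c/(an+c)=\lambda$. Then $P=\lambda I+(1-\lambda)J/n$. Put
$\omega=\omega_{\{\psi\}}$ and $\Phi=\Phi(\lambda,\omega)$. The upper bound
follows from (b), so we may assume that $\Phi>0$. The operators $\rho(\mu)$
are Hermitian. Hence for some nontrivial irreducible $\rho$ there is $v\ne0$
with $\rho(\mu)v=\pm\omega v$. Put $z=\pm\Phi$, with the same sign, and
\[
f(i)=z\rho(t_i)v+\lambda v .
\]
The mean of $f$ is $(\Phi\omega+\lambda)v\neq0$. By \eqref{quadratic},
$(Pf)(i)=\lambda z\rho(t_i)v+z^2v$. Since $t_i^2=1$, it follows that
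$M_\rho f=zf$. Thus some block of $M_\rho^N$ has norm at least $\Phi^N/n$.
As $\norm{\rho(F_{N,i,j})}\le|\psi(\Gamma)|\max|F^\psi_{N,i,j}-u^\psi|$, this
gives the lower bound. \qed

\subsection{Proof of Theorem D}
Choose shortest walks $a_i$ from $1$ to $i$ and $a_i'$ from $i$ to $1$, and
put $g_i=\gamma(a_i)$. Whenever $A(i,j)>0$, put
\[
h_{ij}=g_it_ig_j^{-1}=\gamma(a_i\,(ij)\,a'_j)\,\gamma(a_ja'_j)^{-1}
\in\Lambda .
\]
The product of the $h_{ij}$ along a walk $w$ from $i$ to $j$ is
$h(w)=g_i\gamma(w)g_j^{-1}$. Let $\Sigma$ be the list of the closed walks
$a_i(ij)a'_j$ and $a_ja'_j$. Their products generate $\Lambda$. Let $\nu$ be
the distribution of $\gamma(w)$ for $w$ uniform in $\Sigma$.

Fix $\psi$, and let $F'$ be the distribution of $\psi(h(w))\in L^\psi$ for
$w\in W_{N,i,j}$. It is a two-sided translate of $F^\psi_{N,i,j}$. A periodic
$\chi$ takes the constant value $c^{|a_i|+N-|a_j|}$ on its support, so $F'$
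lives on one coset of $L_0^\psi$. The periodic representations form a group,
so they are exactly the irreducible representations of $L^\psi/L_0^\psi$.
Therefore
\begin{equation}\label{nonperiodic}
\opnorm{F^\psi_{N,i,j}-u^\psi_{N,i,j}}=\max_\rho\norm{\rho(F')},
\end{equation}
where $\rho$ runs over the irreducible representations of $L^\psi$ that are
not periodic.

\emph{(1) implies (2).} Let $\delta=\delta(\nu)>0$, computed in $\Lambda$.
The indices are bounded by Lemma \ref{characters}. For $\rho$ as in
\eqref{nonperiodic}, define
\[
(Mf)(i)=\sum_jP(i,j)\rho(h_{ij})f(j).
\]
Choose a unit vector $f$ with $\ip{Mf}{f}=c\,\omega(M)$, where $|c|=1$. Then
\begin{equation}\label{energy}
\sum_{i,j}\pi_iP(i,j)\norm{\rho(h_{ij})f(j)-cf(i)}^2=2(1-\omega(M)).
\end{equation}
Let $\beta$ be the least positive value of $\pi_iP(i,j)$, and put
$\eta=\sqrt{2n(1-\omega(M))/\beta}$. If a walk $w$ from $i$ to $j$ has at
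most $n$ steps, all distinct, then \eqref{energy} and Cauchy--Schwarz give
\[
\norm{\rho(h(w))f(j)-c^{|w|}f(i)}\le\eta .
\]
Some $f(i)$ has norm at least $1$, so $v=f(1)$ has norm at least $1-\eta$.
Each $w\in\Sigma$ is made of two such walks, so
$\norm{\rho(\gamma(w))v-c^{|w|}v}\le2\eta$.

Suppose that $\dim\rho\ge2$. If $\eta<1$, Lemma \ref{tensor} applied to
$v/\norm v$ gives $2\eta/(1-\eta)\ge\sqrt{\delta/2}$. In all cases, then,
$\eta^2\ge\delta/18$, that is,
\begin{equation}\label{directedrate}
\omega(M)\le1-\frac{\beta\delta}{36n}.
\end{equation}
Suppose that $\dim\rho=1$. If $\omega(M)=1$, all the terms in \eqref{energy}
vanish and $f(1)\ne0$, which makes $\rho$ periodic. So $\omega(M)<1$. By
Lemma \ref{characters}, the matrix $M$ belongs to a finite set that depends
only on $G$ and $\delta$.

Thus $\omega(M)\le r<1$ in both cases, with $r$ depending only on $G$ and
$\delta$. The $(i,j)$ block of $M^N$ is $P^N(i,j)\rho(F')$. By the
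Perron--Frobenius theorem, the nonzero entries of the matrices $P^N$ are
bounded away from zero. Now (2) follows from \eqref{berger} and
\eqref{nonperiodic}.

\emph{(2) implies (1).} Choose $N$ with $W_{N,1,1}\neq\emptyset$ and
$Cr^N\le1/2$, and put $\nu'=(\nu+F_{N,1,1})/2$. If $\rho$ is irreducible and
not periodic, then $\norm{\rho(\nu')}\le3/4$ by \eqref{nonperiodic}. A
nontrivial periodic $\chi$ has bounded order and is nontrivial somewhere on
$\supp\nu$, so $\re\chi(\nu')$ is bounded away from $1$. Hence
$\delta(\nu')>0$. \qed

\section{Uniform convergence without property $\tau$}\label{example}

Fix $r\in(0,1)$ and put $\epsilon=r^2/5$. The group $\Gamma$ will be
generated by a group $K$ and an element $s$ of order $3$. It will act on a
sequence of finite sets, each divided into large blocks. The group $K$ mixes
each block, while $s$ moves points between blocks according to a Markov chain
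$Q$. The chain has an almost invariant function, which destroys property
$\tau$, but it is almost nilpotent. The relation $s^3=1$ keeps $\Gamma$ from
acquiring large cyclic quotients.

\subsection{The group $K$}
We use three published results.

\begin{itemize}
\item Bartholdi and Kassabov \cite{bk}: there is a group $\Theta$ with
property $T$ that maps onto $\Alt(b_k)^{f_k}$ for all $k$, for some sequences
$5\le b_1<b_2<\cdots$ and $f_k\to\infty$.
\item Kassabov and Nikolov \cite[Theorem 2 and its proof]{kn}: if
$\prod_k\Alt(b_k)^{f_k}$ is topologically finitely generated, then it has a
finitely generated subgroup that contains the direct sum of the factors and
has the product as its profinite completion, under the natural map.
\item Liebeck and Shalev \cite[Theorem 1.1]{ls}: there is a constant $c_0$
such that, for every nontrivial conjugacy class $\mathcal C$ of a nonabelian
finite simple group $S$, we have $\mathcal C^q=S$ for all
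$q\ge c_0\log|S|/\log|\mathcal C|$.
\end{itemize}

Let $\bK=\prod_k\Alt(b_k)^{f_k}$, and let $\bK_0$ be the direct sum. The
image of $\Theta$ in $\bK$ is finitely generated. It is dense, because the
$b_k$ are distinct. Adapting the terminology of \cite{kn}, call a finitely
generated group $K$ with $\bK_0\le K\le\bK$ a \emph{frame} if $K/\bK_0$ has
no nontrivial finite quotient. Frames exist by \cite{kn}. A conjugate of a
frame is a frame, and finitely many frames generate a frame.

\begin{lemma}\label{frame}
There are a frame $K$, a constant $B$, and a finitely supported probability
measure $\nu$ on $K$ with rational weights, such that:
\begin{enumerate}
\item the elements $a'a^{-1}$, with $a,a'\in\supp\nu$, generate $K$;
\item $\norm{\rho(\nu)}\le\epsilon$ for every nontrivial continuous
irreducible representation $\rho$ of $\bK$;
\item in each simple factor $\Alt(b_k)$, each $a\in\supp\nu$ has at most $B$
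fixed points.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that every element of $\bK$ lies in a frame. Let
$y_1,\dots,y_j$ generate a frame, and let $\mathcal C_1,\dots,\mathcal C_j$
be their conjugacy classes in a simple factor $S$. The images of the $y_i$
generate $S$, so their centralizers intersect trivially, and some
$|\mathcal C_i|\ge|S|^{1/j}$. With $q=\lceil c_0j\rceil$ we get
$\mathcal C_1^q\cdots\mathcal C_j^q=S$, in every factor. So each element of
$\bK$ is a product of $jq$ conjugates of the $y_i$, and hence lies in a
frame.

There is therefore a frame $K_1$ containing the image of $\Theta$ and an
element $c$ that has no fixed points in any factor. Take a symmetric measure
with rational weights on a finite generating set of $K_1$ that includes
generators of the image of $\Theta$, with mass at least $1/2$ at the
identity. By property $T$, a high convolution power $\nu_1$ of this measure
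satisfies (2).

Let $a\in\Alt(b)$ be fixed and let $g$ be uniform in $\Alt(b)$. By double
transitivity, each of $a\cdot gcg^{-1}$ and $c\cdot gag^{-1}$ has on average
at most $b/(b-1)\le2$ fixed points. Choosing $g\in\bK$ one factor at a time,
we can arrange that all these elements, for $a\in\supp\nu_1$, have at most
$B=4|\supp\nu_1|$ fixed points in each factor. Let $\nu$ be the average of
the distributions of $a\cdot gcg^{-1}$ and $c\cdot gag^{-1}$, where $a$ has
distribution $\nu_1$. Then (2) and (3) hold. The ratios in (1) generate the
group $\langle K_1,\,cgK_1g^{-1}c^{-1}\rangle=\langle K_1,\,gK_1g^{-1}\rangle$,
which we take as $K$.
\end{proof}

\subsection{An almost nilpotent Markov chain}

\begin{lemma}\label{chain}
Let $\eta>0$. For every large $m$ there are a finite set $Y$ and a strictly
positive probability distribution $p$ on $Y^3$, invariant under cyclic shifts
and with uniform marginals, such that the doubly stochastic matrix
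$Q(y,y')=|Y|\sum_{y''}p(y,y',y'')$ has these properties:
\begin{enumerate}
\item $Q^m$ has norm at most $\epsilon^m$ on the functions of mean zero;
\item $\ip{Qf}{f}>1-\eta$ for some real unit vector $f$ of mean zero.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\phi(z)=1-(1-z)^{1/4}=\sum_{j\ge1}\phi_jz^j$. The $\phi_j$ are positive
and sum to $1$. Let $C$ be the real $m\times m$ matrix of multiplication by
$\phi$ on $\C[z]/(z^m)$, in the orthonormal basis $1,z,\dots,z^{m-1}$. Then
$C^m=0$. For a unit vector $v$, the number $\ip{Cv}{v}$ is the average of
$\phi(z)$ over the unit circle with density $|v(z)|^2$.

For $z\ne1$ on the circle, $1-\phi(z)$ is nonzero, has argument at most
$\pi/8$ in absolute value, and has modulus at most $2^{1/4}$. So $\phi(z)$,
and hence $\ip{Cv}{v}$, lies in the open triangle whose vertices are the cube
roots of unity. This says that $I+\zeta C+\bar\zeta C^t$ is positive definite
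whenever $\zeta^3=1$. Consequently the block circulant matrix
\[
\begin{pmatrix}I&C^t&C\\ C&I&C^t\\ C^t&C&I\end{pmatrix}
\]
is positive definite. Let $(X_0,X_1,X_2)$ be a centered Gaussian vector with
this covariance. Its distribution has a positive density and is invariant
under cyclic shifts, and each $X_i$ is a standard Gaussian in $\R^m$.

Consider the operator $\cQ f(x)=\mathbb E(f(X_1)\mid X_0=x)$ on $L^2$ of the
standard Gaussian measure. Given $X_0=x$, the vector $X_1$ is Gaussian with
mean $Cx$ and covariance $I-CC^t>0$. Up to rotations, $\cQ$ is thus a tensor
product of Mehler operators with parameters less than $1$, so it is compact.
Since $C^m=0$, the operator $\cQ^m$ vanishes on functions of mean zero. For
$f(x)=m^{-1/2}\sum_i x_i$ we have $\norm f=1$ and
\[
\ip{\cQ f}{f}=\sum_{j<m}\phi_j(1-j/m)>1-\eta
\]
when $m$ is large.

Now cut $\R^m$ into cells of equal Gaussian measure, using the dyadic
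quantiles of each coordinate. Let $Y$ be the set of cells, and let $p$ be the
distribution of the cells containing $X_0,X_1,X_2$. Then $Q$ is the
compression of $\cQ$ to the functions constant on cells. As the partition is
refined, these compressions tend to $\cQ$ in norm, because $\cQ$ is compact.
So (1) and (2) hold for a fine enough partition.
\end{proof}

\subsection{Estimates in one alternating group}
Fix $m,Y,p,Q$ as in Lemma \ref{chain}. Let $b$ tend to infinity through the
$b_k$ with $f_k\ge|Y|$. In this subsection, error terms may depend on $\nu$,
$m$ and $p$. Let $\Omega=Y\times\{1,\dots,b\}$, and call the sets
$\{y\}\times\{1,\dots,b\}$ \emph{blocks}. Put
\[
H=\Alt(b)^Y\le H^+=\Sym(b)^Y\le\Sym(\Omega).
\]
Let $u$ and $e$ be the uniform distributions on $H$ and $H^+$, regarded as
idempotents of the group algebra. Identify $H$ with a product of $|Y|$ simple
factors of $\bK$. Then $H$ is a normal subgroup of $K$, and $K$ acts on
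$\Omega$ through its projection to $H$. For $g\in\Sym(\Omega)$, let
$Q_g(y,y')$ be the proportion of block $y$ that $g$ sends to block $y'$.

Define $s_0\in\Alt(\Omega)$ as follows. For each cyclic class of nonconstant
triples $(y,y',y'')$, take $\lfloor|\Omega|\,p(y,y',y'')\rfloor$ cycles of
length $3$ that visit these blocks in this order, all of them disjoint. There
is room for them, since the marginals of $p$ are uniform. Fill the rest of
each block with $3$-cycles, leaving at most two fixed points. Then $s_0^3=1$,
and the blocks of $x,s_0x,s_0^2x$, for $x$ uniform in $\Omega$, have
distribution $p+O(1/b)$. The element $s$ will be an $H^+$-conjugate of $s_0$.
In particular $Q_s=Q+O(1/b)$.

Let $\Omega_d$ be the set of $d$-tuples of distinct points of $\Omega$, with
the uniform probability measure. The $H^+$-invariant functions on $\Omega_d$
are the functions of the blocks, that is, the functions on $Y^d$. If
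$d\le b-2$, these are also the $H$-invariant functions. For $d\le b^{1/3}$
and functions $f,f'$ on $Y^d$,
\begin{equation}\label{sampling}
\begin{split}
\ip{f}{f'}_{\Omega_d}&=\ip{f}{f'}+O(d^2/b)\norm f\norm{f'},\\
\ip{sf}{f'}_{\Omega_d}&=\ip{f}{Q_s^{\otimes d}f'}+O(d^2/b)\norm f\norm{f'},
\end{split}
\end{equation}
uniformly in $d$, where the right sides are computed in $L^2(Y^d)$. Indeed,
the entries of $Q_s$ are bounded below. So sampling $d$ points without
replacement, instead of with replacement, multiplies the probability of each
pattern of blocks by $1+O(d^2/b)$. For fixed $d$, the second formula holds
with any $g\in\Sym(\Omega)$ in place of $s$, since the two ways of sampling
are $O(1/b)$ apart in total variation.

\begin{lemma}\label{high}
There is an integer $k\ge1$ such that, for all large $b$, every irreducible
representation $\rho$ of $\Alt(\Omega)$ that does not occur in
$L^2(\Omega_k)$ satisfies $\norm{\rho(usu)}\le\epsilon$.
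\end{lemma}

\begin{proof}
For a matrix $z=(z_{yy'})$ of complex numbers of modulus one, let $Q(z)$ have
entries $Q(y,y')z_{yy'}$. This is a contraction. If $\norm{Q(z)f}=\norm f$,
then by strict convexity $z_{yy'}f(y')$ does not depend on $y'$. Such $f$
form a space of dimension at most one. By compactness there is $\vartheta<1$
such that, for all large $b$ and all $z$, the second singular value of
$Q_s(z)$ is at most $\vartheta$.

Let $V_\alpha$ be the irreducible representation of $\Sym(\Omega)$ attached
to a partition $\alpha$, and put $d=|\Omega|-\alpha_1$. By Young's rule,
$V_\alpha$ occurs in $L^2(\Omega_j)$ exactly when $j\ge d$. We bound the norm
of $ese$ on $V_\alpha$ in two ways.

\emph{First bound.} Suppose that $1\le d\le b^{1/3}$. Realize $V_\alpha$ in
$L^2(\Omega_d)$, and let $f\in V_\alpha$ be $H^+$-invariant. Since $V_\alpha$
does not occur in $L^2(\Omega_{d-1})$, the vector $f$ is orthogonal in
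$L^2(\Omega_d)$ to each function that omits a coordinate. In $L^2(Y^d)$ write
$f=f_0+f_1$, where $f_1$ is a sum of functions that omit a coordinate, and
$f_0$ has mean zero in each coordinate. Applying \eqref{sampling} to
$\ip{f}{f_1}_{\Omega_d}=0$ gives $\norm{f_1}=O(d^2/b)\norm f$. On functions
of mean zero in each coordinate, $Q_s^{\otimes d}$ has norm at most
$\vartheta^d$. Using \eqref{sampling} again, we get
\begin{equation}\label{first}
\norm{ese}_{V_\alpha}\le\vartheta^d+O(b^{-1/3}).
\end{equation}

\emph{Second bound.} Regard $(\C^Y)^{\otimes\Omega}$ as the space of
functions on the colourings $c\colon\Omega\to Y$. The colourings that use
each colour $b$ times form a copy of $\Sym(\Omega)/H^+$. For such a colouring
$c$, let $(\mathcal Bf)(c)$ be the average of $f(c')$ over those $c'$ for
which, for all $y,y'$, exactly $bQ_s(y,y')$ points have colour $y$ in $c$ and
colour $y'$ in $c'$. Set $(\mathcal Bf)(c)=0$ for the other colourings. This
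is the Hecke operator of the double coset of $s^{\pm1}$, so its norm on the
$V_\alpha$-isotypic component is $\norm{ese}_{V_\alpha}$. Extracting a
coefficient, with $dz$ the normalized Haar measure of the torus, we find
\[
\kappa\,\mathcal B=\int Q_s(z)^{\otimes\Omega}
\prod_{y,y'}z_{yy'}^{-bQ_s(y,y')}\,dz .
\]
Here $\kappa$ is the product over $y$ of the probability that a multinomial
variable with parameters $b$ and $Q_s(y,\cdot)$ equals its mean. That mean is
integral, so it is the most likely of at most $(b+1)^{|Y|}$ outcomes. Hence
$\kappa\ge(b+1)^{-|Y|^2}$.

We claim that $Q_s(z)^{\otimes\Omega}$ has norm at most $\vartheta^d$ on the
$V_\alpha$-isotypic component. Tensor powers of unitary matrices preserve
this component. So by the singular value decomposition we may replace
$Q_s(z)$ by a diagonal matrix with first entry in $[0,1]$ and the others in
$[0,\vartheta]$. By Young's rule, the component is supported on colourings
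that use the first colour at most $\alpha_1$ times. The claim follows, and so
\begin{equation}\label{second}
\norm{ese}_{V_\alpha}\le(b+1)^{|Y|^2}\vartheta^d .
\end{equation}

Choose $k$ with $\vartheta^k\le\epsilon/2$. Use \eqref{first} for
$k<d\le b^{1/3}$ and \eqref{second} for $d>b^{1/3}$. For large $b$, we obtain
$\norm{ese}_{V_\alpha}\le\epsilon$ whenever $d>k$.

It remains to pass from $H^+$ to $H$. We have $u=\sum_\chi e_\chi$, where the
$e_\chi$ are the idempotents of the characters $\chi=(\chi_y)$ of
$H^+/H=(\Z/2)^Y$. For all $y,y'$, the element $s$ conjugates some
transposition of block $y$ to a transposition of block $y'$. So
$e_{\chi'}se_\chi=0$ unless $\chi_y=\chi'_{y'}$ for all $y,y'$. Only the
trivial and sign characters survive. Thus $\norm{usu}_{V_\alpha}$ is the
larger of the norms of $ese$ on $V_\alpha$ and on
$V_\alpha\otimes\mathrm{sgn}$. If $\rho$ is as in the statement and occurs in
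$V_\alpha$, then neither of these two representations occurs in
$L^2(\Omega_k)$.
\end{proof}

Fix this $k$. Call an irreducible representation of $\Alt(\Omega)$
\emph{small} if it occurs in $L^2(\Omega_k)$. The trivial representation is
small, and
\begin{equation}\label{plancherel}
\sum_{\rho\text{ small}}\frac{(\dim\rho)^2}{|\Alt(\Omega)|}
\le\frac{|\Omega|^{2k}}{|\Alt(\Omega)|}=o(1).
\end{equation}

\begin{lemma}\label{low}
The conjugate $s$ can be chosen so that, in operator norm on $L^2(\Omega_k)$,
\[
u\,s\,a_1\,s\cdots a_{j-1}\,s\,u=(usu)^j+o(1)
\]
for all $j\le2m$ and all $a_i\in\supp\nu$. Moreover
$\norm{\rho(usu)^m}\le\epsilon^m+o(1)$ for every nontrivial small $\rho$.
\end{lemma}

\begin{proof}
The range of $u$ is the fixed finite-dimensional space of functions on $Y^k$.
By \eqref{sampling}, $ugu$ acts on it as $(Q_g^t)^{\otimes k}+o(1)$. The last
assertion therefore follows from Lemma \ref{chain}(1). For the first, let $s$
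be a uniformly random $H^+$-conjugate of $s_0$. There are boundedly many
words $g=sa_1s\cdots a_{j-1}s$ to consider, so it suffices to show that
$Q_g\to Q^j$ in probability for each of them.

Choose two independent uniform points of a block $y$. Follow first one and
then the other through the word $g$, revealing a cycle of $s$ whenever it is
needed. Suppose that $s$ is about to be applied to a point $x$, in a block
$y_1$, whose cycle has not been revealed. Given the past, the distribution of
$s$ is invariant under permutations of the unrevealed points within each
block. So, up to an event of probability $O(1/b)$, the cycle of $x$ has
length $3$, the block of $sx$ has distribution $Q(y_1,\cdot)$, and $sx,s^2x$
are uniform among the distinct unrevealed points of their blocks.

The next point $a_isx$ is in the same block as $sx$. It lies in a revealed
cycle only if $sx$ is one of the at most $B$ fixed points of $a_i$ in that
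block, or $a_isx=s^2x$, or $a_isx$ belongs to the bounded set made up of $x$
and the earlier cycles. This has probability $O(1/b)$. Hence, up to
$O(1/b)$, the blocks of the two points follow two independent Markov chains
with matrix $Q$. The first two moments of $Q_g(y,y')$ therefore tend to
$Q^j(y,y')$ and its square.
\end{proof}

Choose $s$ in this way. We have now defined a homomorphism from the free
product $\widetilde\Gamma=K*\langle s\mid s^3=1\rangle$ to $\Alt(\Omega)$.
Let $\mu_0$ be the distribution of $as\in\widetilde\Gamma$, where $a$ has
distribution $\nu$. By Lemma \ref{frame}(1), its support generates
$\widetilde\Gamma$.

\begin{theorem}\label{onegroup}
The following holds for all large $b$. Let $\rho$ be a nontrivial irreducible
representation of $\Alt(\Omega)$. Let $\sigma$ be any finite-dimensional
unitary representation of $\widetilde\Gamma$ whose restriction to $K$ factors
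through finitely many simple factors of $\bK$, none of them in $H$. Then for
all $N\ge1$,
\[
\norm{(\rho\otimes\sigma)(\mu_0)^N}\le
\begin{cases}r^{N-2m}&\text{if $\rho$ is small,}\\
r^{N-1}&\text{otherwise.}\end{cases}
\]
\end{theorem}

\begin{proof}
Let $T$, $Z$ and $\Pi$ be the images of $\nu$, $s$ and $u$ under
$\rho\otimes\sigma$. The image of $\mu_0$ is $TZ$. The projection
$\Pi=\rho(u)\otimes I$ commutes with $K$. Write $T=D+E$, where
\[
D=T\Pi=\rho(u)\otimes\sigma(\nu),\qquad E=T(I-\Pi).
\]
The range of $I-\Pi$ has no $K$-invariant vectors, so $\norm E\le\epsilon$ by
Lemma \ref{frame}(2).

If $\rho$ is not small, then Lemma \ref{high} gives
\[
\norm{(TZ)^2}\le\norm{DZD}+\norm{DZE}+\norm{EZT}\le3\epsilon\le r^2,
\]
and the bound follows.

Let $\rho$ be small. If $j\le2m$ and each $X_i$ is $T$ or $D$, then
\begin{equation}\label{markov}
\Pi ZX_1Z\cdots X_{j-1}Z\Pi
=\rho(usu)^j\otimes\sigma(s\nu s\cdots\nu s)+o(1),
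\end{equation}
uniformly in $\sigma$. To see this, expand each $\nu$ as an average over its
support, cut the first tensor factor at each occurrence of $\rho(u)$, and
apply Lemma \ref{low} to the pieces. The main term in \eqref{markov} does not
depend on the choice of the $X_i$. Since $E=T-D$, it follows that
\[
\Pi Z(EZ)^i\,\Pi=o(1)\qquad(1\le i<2m).
\]
Now expand $(TZ)^{2m}$ into $4^m$ words in $DZ$ and $EZ$. A word in which the
letters $D$ are not all consecutive has norm $o(1)$. A word with at least $m$
letters $E$ has norm at most $\epsilon^m$. Every other word contains
$(DZ)^mD$, whose norm is at most $\norm{\rho(usu)^m}\le\epsilon^m+o(1)$.
Hence for large $b$,
\[
\norm{(TZ)^{2m}}\le(4\epsilon)^m+o(1)\le(5\epsilon)^m=r^{2m}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem E}
For $l=1,2,\dots$, apply Lemma \ref{chain} with $\eta=1/l$ and with
$m=m_l$ increasing. Then choose the block size $b$ larger than all the
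previous ones, and so large that Theorem \ref{onegroup} holds, the sum in
\eqref{plancherel} is at most $r^{2m_l}$, and Lemma \ref{chain}(2) holds for
$Q_s$. Write $H_l\le\cA_l=\Alt(\Omega^{(l)})$ for the resulting groups. Let
$\Gamma$ be the image of $\widetilde\Gamma$ in $\prod_l\cA_l$. It is finitely
generated and residually finite.

\emph{$\Gamma$ does not have property $\tau$.} By Theorem \ref{onegroup} with
$\sigma$ trivial, no nontrivial irreducible representation of $\cA_l$ has a
nonzero $\Gamma$-invariant vector. So $\Gamma$ maps onto $\cA_l$. The
function $f$ of Lemma \ref{chain}(2), regarded as a function on
$\Omega^{(l)}$, has mean zero, is fixed by $K$, and satisfies
$\ip{sf}{f}>1-1/l$. These are almost invariant vectors in representations
with finite image and no invariant vectors.

\emph{The finite quotients of $\Gamma$.} The subgroup $H_l$ of $K$ acts
trivially in all coordinates other than the $l$th. So $\Gamma\cap\cA_l$ is a
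nontrivial normal subgroup of $\cA_l$, and $\Gamma$ contains
$\cA=\bigoplus_l\cA_l$. The image of $\bK_0$ lies in $\cA$, and $K$ is a
frame. Hence every finite quotient of $\Gamma/\cA$ kills $K$ and is generated
by $s$. Let $\Delta$ be the largest such quotient; it has order $1$ or $3$.

Let $\psi$ have finite image. The groups $\psi(\cA_l)$ commute, and each is
trivial or nonabelian simple. So they are trivial for all $l$ beyond some
$l_0$. We have $\Gamma=\cA_1\times\dots\times\cA_{l_0}\times\Gamma'$, where
$\Gamma'/\bigoplus_{l>l_0}\cA_l\cong\Gamma/\cA$. Thus $\psi$ factors through
$\cA_1\times\dots\times\cA_{l_0}\times\Delta$. The normal subgroups of this
product are its subproducts. So $\psi$ is the natural map onto
$\prod_{l\in I}\cA_l\times\Delta'$, for a finite set $I$ and a quotient
$\Delta'$ of $\Delta$.

\emph{The walk.} Put $\mu=(\mu_0+\mu_0^{*2}+\mu_0^{*3})/3$. Its weights are
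rational, so we can label a complete graph with loops in such a way that a
uniformly chosen label has distribution $\mu$. The ratios $t_i^{-1}t_j$
include all of $\supp\mu_0$, so they generate $\Gamma$. The distribution
$F_{N,i,j}$ is a translate of $\mu^{*(N-1)}$. It remains to apply
\eqref{inversion} to the image of $\mu^{*N}$, for $N\ge1$.

A nontrivial character of $\Delta'$ vanishes on $\mu$. This settles the case
$I=\emptyset$, so let $l=\max I$. Every other nontrivial irreducible
representation of $\psi(\Gamma)$ has the form $\rho\otimes\sigma$, where
$\rho$ is its last nontrivial component among the $\cA_{l'}$, and $\sigma$ is
as in Theorem \ref{onegroup}. Also $\mu^{*N}$ is an average of powers
$\mu_0^{*j}$ with $j\ge N$.

The representations whose $l$th component is not small therefore contribute
at most $r^{N-1}$ to \eqref{inversion}. In each of the remaining ones,
$\mu^{*N}$ has norm at most $r^{N-2m_l}$, since the $m_l$ increase. Their
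weights in \eqref{inversion} add up to at most $r^{2m_l}$, so they contribute
at most $r^N$. The total is at most $2r^{N-1}$, which proves the theorem.
\qed

\section{An application to irreducibility}\label{irred}

Theorem D extends the application in \cite{rivin} to directed graphs and to
thin groups. The sieve is standard; for independent steps see
\cite{kowalski}.

\begin{corollary}
Let $G$ be strongly connected, with labels in $\SL(m,\Z)$, $m\ge2$. If
$\Lambda$ is Zariski dense in $\SL_m$, then the proportion of
$w\in W_{N,i,j}$ for which $\gamma(w)$ has reducible characteristic
polynomial decays exponentially in $N$.
\end{corollary}

\begin{proof}
By Bourgain and Varj\'u \cite{bova}, $\Lambda$ has property $\tau$ with
respect to the reductions modulo all integers. By strong approximation
\cite{mvw}, it maps onto $\SL(m,\Z/q)$ when $q$ is a large prime or a product
of two distinct large primes. These groups are perfect, so
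$L_0^\psi=L^\psi$. Theorem D then shows that the probability of any subset of
$\SL(m,\Z/q)$ differs from its density by $O(q^{m^2}r^N)$.

The density of the matrices in $\SL(m,\Z/p)$ with irreducible characteristic
polynomial tends to $1/m$ as $p\to\infty$ (see \cite{chavdarov}). Apply
Chebyshev's inequality to the number of primes $p\in(x,2x]$ modulo which the
characteristic polynomial of $\gamma(w)$ is irreducible. This number is zero
with probability $O(x^{-1}\log x+x^{2m^2}r^N)$. Take $x=r^{-N/(4m^2)}$.
\end{proof}

\subsection*{Remarks}
Theorems D and E are consistent because the constant $r^{-2m_l}$ in Theorem
\ref{onegroup} is unbounded. The operator norm sees this constant, but it
occurs only on a set of representations too small to affect the pointwise
estimate.

Two questions are not settled here. We do not claim that the dependence on
$G$ in \eqref{directedrate}, which covers the case $\lambda=1$, is optimal.
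Also, the group in Theorem E is not linear, and we do not know whether the
pointwise estimate implies property $\tau$ for linear groups.

\end{document}
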